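# Correlations between $\Lambda_b\to\Lambda E_{\rm miss}$ and $B\to K^{(*)}E_{\rm miss}$ for an arbitrary invisible sector

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\Lambda_b\to\Lambda E_{\rm miss}$ for an invisible sector with any particle content and interactions, coupled to any mixture of the scalar, pseudoscalar, vector, axial-vector and tensor $b\to s$ currents. We determine the entire allowed region of $\mathcal B(B\to KE_{\rm miss})$, $\mathcal B(\Lambda_b\to\Lambda E_{\rm miss})$ and the longitudinal polarization $P_L^\Lambda$. It is described by one inequality, which is both necessary and sufficient. We also obtain a relation between the $B\to K$ rate and the $\Lambda_b\to\Lambda$ spin transfer, a model-independent determination of the $s$-quark chirality from $P_L^\Lambda$, and the optimal bounds that replace the baryon–meson sum rule in the presence of light new particles. Finally, we show that the spin-flip fraction separates the scalar-pair and fermion-pair scenarios that earlier correlations left degenerate.

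## 1. Introduction

Decays of $b$ hadrons into a strange hadron and missing energy are rare and theoretically clean in the Standard Model (SM). Any light particle that couples to the $b\to s$ current and escapes detection adds to their rates. Assuming the SM spectrum, Belle II measured [1]
$$\mathcal B(B^+\to K^+E_{\rm miss})=(23\pm7)\times10^{-6},\tag{1}$$
whereas the SM gives [2]
$$\mathcal B(B^+\to K^+\nu\bar\nu)=(5.09\pm0.41)\times10^{-6}.\tag{2}$$
The excess can be described by light new physics (NP), either a boson of mass near 2 GeV or a pair of lighter particles [3–6].

The decay $\Lambda_b\to\Lambda E_{\rm miss}$, accessible at a future $Z$ factory [7], can test these explanations. Two-body final states were treated in Ref. [2]. Hu and Duan [8] computed the decays into scalar and fermion pairs. They correlated the branching ratio and $P_L^\Lambda$ with $\mathcal B(B\to KE_{\rm miss})$ in eight single-operator scenarios. In those scenarios $P_L^\Lambda$ identifies the chirality of the quark current, but scalar and fermion pairs coupled through a vector current remain indistinguishable.

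More is known when only neutrinos are emitted (see also Ref. [9]). For left-handed neutrinos with conserved lepton number, Kitahara, Mohapatra and Sasaki [10] found the exact relation
$$\mu_\Lambda=(0.26\pm0.05)\,\mu_K+(0.74\mp0.05)\,\mu_{K^*}\tag{3}$$
among the rates normalized to the SM. They left open how much light particles can violate it. Altmannshofer and Roy [11], extending Ref. [12], derived the full angular distribution for a polarized $\Lambda_b$, again without light new particles.

The present work makes no assumption about the invisible particles and allows all quark currents to interfere. Its main result, Eq. (18), replaces the eight scenarios of Ref. [8] by the exact region that any such theory can reach. We then relate the $B\to K$ rate to a baryonic spin observable, extend the chirality test to arbitrary operator mixtures, and find the optimal replacement for Eq. (3).

Our tool is the Källén–Lehmann representation. It has been used for hidden sectors before [13, 14], including unparticle emission in this decay [15]. Flavour-changing portals were classified in Ref. [16].

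Section 2 contains the framework and all derivations. Section 3 evaluates the results with published form factors, and Sec. 4 concludes.

## 2. Models and observables

### 2.1 The SM and a general invisible sector

We work to first order in
$$\mathcal H_{\rm eff}=\sum_\Gamma(\bar s\,\Gamma\, b)\,\mathcal O_\Gamma+{\rm H.c.},\qquad \Gamma\in\{1,\gamma_5,\gamma_\mu,\gamma_\mu\gamma_5,\sigma_{\mu\nu}\}.\tag{4}$$
The $\mathcal O_\Gamma$ are arbitrary Lorentz-covariant operators made of invisible fields, neutrinos included. The invisible state $X$ has momentum $q$, with $0<q^2<(m_{\Lambda_b}-m_\Lambda)^2$. We write $Q=\sqrt{q^2}$ and $\hat q=q/Q$.

In the rest frame of $q$, the sixteen bilinears form four rotational scalars and four three-vectors. Two of the scalars are eliminated by the Ward identities
$$q_\mu\langle\bar s\gamma^\mu b\rangle=(m_b-m_s)\langle\bar sb\rangle,\qquad q_\mu\langle\bar s\gamma_5\gamma^\mu b\rangle=(m_b+m_s)\langle\bar s\gamma_5b\rangle .$$
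A complete basis is therefore
$$J_0=\hat q_\mu\,\bar s\gamma^\mu b,\qquad J_V^k=\bar s\gamma^kb,\qquad J_T^k=-\bar s\,i\sigma^{k\nu}\hat q_\nu b,\tag{5}$$
together with $\tilde J_0,\tilde J_V^k,\tilde J_T^k$, obtained by $\bar s\to\bar s\gamma_5$. Here $k$ labels three directions orthogonal to $q$.

In the decay amplitude, each scalar current multiplies an invisible matrix element $o_i(X)$, and each vector current multiplies some $o_i^k(X)$. These do not depend on the hadrons. The sum over $X$ at fixed $q$ is rotationally invariant. Scalars and vectors therefore do not interfere, and
$$\sum_X(2\pi)^3\delta^4(q-p_X)\,o_i^*o_j=\rho^{(0)}_{ij},\qquad \sum_X(2\pi)^3\delta^4(q-p_X)\,o_i^{k*}o_j^l=\delta^{kl}\rho^{(1)}_{ij}.\tag{6}$$
Both matrices are positive semidefinite. They can thus be written as matrices of scalar products, $\rho_{ij}=\langle c_i,c_j\rangle$, of vectors
$$c_0,\tilde c_0\in\mathbb C^2,\qquad c_V,c_T,\tilde c_V,\tilde c_T\in\mathbb C^4 .$$
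These six $q^2$-dependent vectors contain all observable information on the invisible sector.

Conversely, every choice of the six vectors occurs. Take two real scalars $\phi_a$ and four real vectors $V_a$, all of mass $m_X$, with
$$\begin{aligned}\mathcal H_{\rm eff}={}&\sum_{a=1}^2\bar s(c_0^a+\tilde c_0^a\gamma_5)\gamma_\mu b\,\frac{\partial^\mu\phi_a}{m_X}\\&+\sum_{a=1}^4\Big[\bar s(c_V^a+\tilde c_V^a\gamma_5)\gamma_\mu b\,V_a^\mu-\bar s(c_T^a+\tilde c_T^a\gamma_5)\sigma_{\mu\nu}b\,\frac{\partial^\nu V_a^\mu}{m_X}\Big]+{\rm H.c.}\end{aligned}\tag{7}$$
This gives $\rho_{ij}=\langle c_i,c_j\rangle\,\delta(q^2-m_X^2)$. We call a set of rates *attainable* at $q^2=m_X^2$ if it arises as the coefficient of this delta function.

In the SM, only $c_V=\tilde c_V$ is nonzero, with
$$\|c_V\|^2=\frac{G_F^2\alpha^2|V_{tb}V_{ts}^*|^2|C_L^{\rm SM}|^2}{16\pi^4}\,q^2 .\tag{8}$$

For a pair of particles of mass $m$, the phase space in Eq. (6) gives $\beta/(16\pi^2)$, where $\beta^2=1-4m^2/q^2$. This multiplies the spin-summed, angle-averaged square of the invisible matrix element:

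- For $\phi^\dagger\phi$, the square is 1.
- For $i\phi^\dagger\overleftrightarrow{\partial^\mu}\phi$, it is 0 for the time component and $q^2\beta^2/3$ for each spatial component.
- For $\bar\psi\gamma^\mu P_{L,R}\psi$, it is $2m^2$ for the time component and $2(q^2-m^2)/3$ for each spatial component.

The eight scenarios of Ref. [8] are then as follows. Upper signs refer to the first entry, $Y\in\{L,R\}$, and vectors not shown vanish:
$$\begin{aligned}C^{S,R}_{d\phi\phi},\,C^{S,L}_{d\phi\phi}:&\quad\tilde c_0=\pm\frac{m_b-m_s}{m_b+m_s}\,c_0,\\ C^{V,L}_{d\phi\phi},\,C^{V,R}_{d\phi\phi}:&\quad\tilde c_V=\pm c_V,\\ C^{V,LY}_{d\psi},\,C^{V,RY}_{d\psi}:&\quad\tilde c_{0,V}=\pm c_{0,V},\qquad\frac{\|c_0\|^2}{\|c_V\|^2}=\frac{3m_\psi^2}{q^2-m_\psi^2}.\end{aligned}\tag{9}$$

For a parent of mass $M$ and lifetime $\tau$ decaying to a hadron $H$, the remaining phase-space factor in $d\mathcal B/dq^2$ is
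$$\mathcal N_H^2=\frac{\tau\sqrt{\lambda_H}}{16\pi M^3},\qquad\lambda_H=[(M+m_H)^2-q^2][(M-m_H)^2-q^2].$$
QCD conserves CP, so the conjugate decays obey the same formulae with reversed helicities and their own positive matrices. All results below therefore also apply to CP-averaged rates.

### 2.2 $\Lambda_b\to\Lambda X$

Let $m_\pm=m_{\Lambda_b}\pm m_\Lambda$ and $s_\pm=m_\pm^2-q^2$. We use the helicity form factors of Ref. [17], as defined in Eqs. (1)–(4) of Ref. [18].

Take the $\Lambda$ to move along $+z$ in the $\Lambda_b$ rest frame. As matrices between two-component spinors,
$$\bar u_\Lambda u_{\Lambda_b}=\sqrt{s_+},\qquad\bar u_\Lambda\gamma_5u_{\Lambda_b}=-\sqrt{s_-}\,\sigma_z,$$
$$\bar u_\Lambda\gamma^ku_{\Lambda_b}=\sqrt{s_-}\,\sigma_z\sigma_k,\qquad\bar u_\Lambda\gamma_5\gamma^ku_{\Lambda_b}=-\sqrt{s_+}\,\sigma_k\qquad(k=x,y).$$
The longitudinal unit vector $e$ satisfies $e\cdot q=0$ and $e\cdot(p_{\Lambda_b}+p_\Lambda)=\sqrt{s_+s_-}/Q$. Contracting the hadronic matrix elements with $\hat q$, with $e$ and with the transverse directions selects the form factors labelled $0$, $+$ and $\perp$, respectively.

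The decay is thus an incoherent sum of four spin amplitudes,
$$A_0=N_0-U_0\sigma_z,\qquad A_\parallel=N_\parallel-U_\parallel\sigma_z,\qquad A_{x,y}=\tfrac1{\sqrt2}(N_\perp-U_\perp\sigma_z)\,\sigma_z\sigma_{x,y}.\tag{10}$$
Their vector-valued coefficients are
$$N_0=n_0c_0,\quad U_0=u_0\tilde c_0,\quad\binom{N_\parallel}{N_\perp}=\mathsf N\binom{c_V}{c_T},\quad\binom{U_\parallel}{U_\perp}=\mathsf U\binom{\tilde c_V}{\tilde c_T},$$
where
$$\begin{aligned}n_0&=\mathcal N_\Lambda\frac{m_-\sqrt{s_+}}{Q}f_0,&\mathsf N&=\mathcal N_\Lambda\sqrt{s_-}\begin{pmatrix}m_+f_+/Q&h_+\\ \sqrt2f_\perp&\sqrt2\,m_+h_\perp/Q\end{pmatrix},\\ u_0&=\mathcal N_\Lambda\frac{m_+\sqrt{s_-}}{Q}g_0,&\mathsf U&=\mathcal N_\Lambda\sqrt{s_+}\begin{pmatrix}m_-g_+/Q&\tilde h_+\\ \sqrt2g_\perp&\sqrt2\,m_-\tilde h_\perp/Q\end{pmatrix}.\end{aligned}\tag{11}$$

Put $N=(N_0,N_\parallel,N_\perp)$ and $U=(U_0,U_\parallel,U_\perp)$. For an unpolarized $\Lambda_b$, the differential branching ratios into $\Lambda$ helicities $\pm1/2$ are
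$$w^\pm\equiv\frac{d\mathcal B^\pm}{dq^2}=\frac12\|N\mp U\|^2 .\tag{12}$$
With the spectral densities of Sec. 2.1, this reproduces the SM and scalar-pair rates in Eqs. (4) and (7) of Ref. [8].

### 2.3 $B\to K^{(*)}X$

We use the standard transversity amplitudes and the form factors of Refs. [19, 20], and treat the $K^*$ as narrow. The differential branching ratios are
$$w_K=\|K_0\|^2+\|K_\parallel\|^2,\qquad w_{K^*}=\|K_0^*\|^2+\|K_\perp^*\|^2+\|K_L^*\|^2+\|K_\parallel^*\|^2.\tag{13}$$
Up to phases that drop out,
$$K_0=k_0c_0,\quad K_0^*=\tilde k_0\tilde c_0,\quad\binom{K_\parallel}{K^*_\perp}=\mathsf K\binom{c_V}{c_T},\quad\binom{K^*_L}{K^*_\parallel}=\tilde{\mathsf K}\binom{\tilde c_V}{\tilde c_T}.$$
Here $k_0=\mathcal N_K(m_B^2-m_K^2)f_0^K/Q$ and $\tilde k_0=\mathcal N_{K^*}\sqrt{\lambda_{K^*}}A_0^{K^*}/Q$, while
$$\begin{aligned}\mathsf K&=\begin{pmatrix}\mathcal N_K\sqrt{\lambda_K}\,\dfrac{f_+^K}{Q}&\mathcal N_K\sqrt{\lambda_K}\,\dfrac{f_T^K}{m_B+m_K}\\[3mm] \mathcal N_{K^*}\sqrt{2\lambda_{K^*}}\,\dfrac{V}{m_B+m_{K^*}}&\mathcal N_{K^*}\sqrt{2\lambda_{K^*}}\,\dfrac{T_1}{Q}\end{pmatrix},\\[2mm] \tilde{\mathsf K}&=\mathcal N_{K^*}\begin{pmatrix}\dfrac{8m_Bm_{K^*}A_{12}}{Q}&\dfrac{4m_Bm_{K^*}T_{23}}{m_B+m_{K^*}}\\[3mm] \sqrt2(m_B+m_{K^*})A_1&\dfrac{\sqrt2(m_B^2-m_{K^*}^2)T_2}{Q}\end{pmatrix}.\end{aligned}\tag{14}$$

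The $B\to K$ amplitudes can now be expressed through the baryonic ones. Define
$$r_0=\frac{n_0^2}{k_0^2},\quad r_V=\frac{\mathsf N_{11}^2}{\mathsf K_{11}^2},\quad\kappa_\parallel=\frac{\mathsf N_{12}}{\mathsf N_{11}},\quad\kappa_\perp=\frac{\mathsf N_{22}}{\mathsf N_{21}},\quad\kappa_K=\frac{\mathsf K_{12}}{\mathsf K_{11}}.$$
The identity
$$(\kappa_\perp-\kappa_\parallel)(c_V+\kappa_Kc_T)=(\kappa_\perp-\kappa_K)(c_V+\kappa_\parallel c_T)+(\kappa_K-\kappa_\parallel)(c_V+\kappa_\perp c_T)$$
gives, up to overall signs,
$$\sqrt{r_0}\,K_0=N_0,\qquad\sqrt{r_1}\,K_\parallel=N_\parallel+\epsilon N_\perp,\tag{15}$$
with
$$r_1=r_V\Big(\frac{\kappa_\perp-\kappa_\parallel}{\kappa_\perp-\kappa_K}\Big)^2,\qquad\epsilon=\frac{\mathsf N_{11}}{\mathsf N_{21}}\,\frac{\kappa_K-\kappa_\parallel}{\kappa_\perp-\kappa_K}.$$
The coefficients in Eq. (15) are purely hadronic. Throughout, we assume that the form factors and denominators are nonzero and that the matrices we invert are nonsingular. This holds for the inputs of Sec. 3.

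### 2.4 The observables

We write $w=w^++w^-$ and $P\equiv P_L^\Lambda(q^2)=(w^--w^+)/w$.

A $\Lambda_b$ from $Z$ decay has a nonzero polarization vector $\boldsymbol\xi$. The decay $\Lambda\to p\pi^-$ analyses the final spin with asymmetry parameter $\alpha_\Lambda$. Let $\hat{\mathbf p}$ be the proton direction in the $\Lambda$ rest frame, reached from the $\Lambda_b$ rest frame by a pure boost. The angular distribution is proportional to
$$W=\frac12\sum_A{\rm tr}\big[(1+\alpha_\Lambda\hat{\mathbf p}\cdot\boldsymbol\sigma)A(1+\boldsymbol\xi\cdot\boldsymbol\sigma)A^\dagger\big].$$
The sum runs over Eq. (10), and products of the vector coefficients are scalar products.

We split the rate as $w=w_N+w_U+w_F$, where
$$w_N=\|N_0\|^2+\|N_\parallel\|^2,\qquad w_U=\|U_0\|^2+\|U_\parallel\|^2,\qquad w_F=\|N_\perp\|^2+\|U_\perp\|^2.$$
The traces for $A_{x,y}$ follow from $\frac12\sum_{k=x,y}\sigma_z\sigma_k(1+\boldsymbol\xi\cdot\boldsymbol\sigma)\sigma_k\sigma_z=1-\xi_z\sigma_z$. Altogether,
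$$\begin{aligned}W={}&w-\alpha_\Lambda wP\,\hat p_z-2\,{\rm Re}\big(Z-\langle N_\perp,U_\perp\rangle\big)\xi_z\\&+\alpha_\Lambda\Big[(w-2w_F)\,\xi_z\hat p_z+(w_N-w_U)\,\boldsymbol\xi_\perp\!\cdot\hat{\mathbf p}_\perp+2\,{\rm Im}Z\,(\boldsymbol\xi\times\hat{\mathbf p})_z\Big],\end{aligned}\tag{16}$$
with $Z=\langle N_0,U_0\rangle+\langle N_\parallel,U_\parallel\rangle$. These are the angular structures found for neutrinos in Ref. [11].

We need two of the observables in Eq. (16). The first is the spin-flip fraction $F=w_F/w$, read off from the $\xi_z\hat p_z$ term.

The second is the spin-transfer coefficient $D$. Average over the $\Lambda$ direction at fixed $\boldsymbol\xi$ and $\hat{\mathbf p}$. Terms odd in that direction vanish, while $\xi_z\hat p_z\to\boldsymbol\xi\cdot\hat{\mathbf p}/3$ and $\boldsymbol\xi_\perp\cdot\hat{\mathbf p}_\perp\to2\boldsymbol\xi\cdot\hat{\mathbf p}/3$. Hence
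$$\overline W=w\,(1+\alpha_\Lambda D\,\boldsymbol\xi\cdot\hat{\mathbf p}),\qquad\frac{1+3D}{4}=\frac{w_N}{w}.\tag{17}$$
In the notation of Ref. [11], $F=(1-S_3)/2$ and $D=(S_3+2S_4)/3$.

### 2.5 The complete correlation with $B\to KE_{\rm miss}$

Every invisible sector satisfies
$$\boxed{\;r\,w_K\le\frac{1+\sqrt{1-P^2}}{2}\,w,\qquad r(q^2)=\min\Big\{r_0,\ \frac{r_1}{1+\epsilon^2}\Big\}.\;}\tag{18}$$
Conversely, every triple with $w_K\ge0$, $w\ge0$ and $|P|\le1$ that satisfies Eq. (18) is attainable.

*Necessity.* Equation (15) and the Cauchy–Schwarz inequality give
$$w_K\le\frac{\|N_0\|^2}{r_0}+\frac{1+\epsilon^2}{r_1}\big(\|N_\parallel\|^2+\|N_\perp\|^2\big)\le\frac{\|N\|^2}{r}.$$
Since $2N=(N+U)+(N-U)$, Eq. (12) and the triangle inequality give
$$\|N\|^2\le\frac12\big(\sqrt{w^+}+\sqrt{w^-}\big)^2=\frac{1+\sqrt{1-P^2}}2\,w .$$

*Sufficiency.* Choose unit vectors $v_0\in\mathbb C^2$ and $v\in\mathbb C^4$, and define
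$$E_1=\begin{cases}(v_0,0,0),&r=r_0,\\(0,v,\epsilon v)/\sqrt{1+\epsilon^2},&\text{otherwise},\end{cases}\qquad E_2=\frac{(0,-\epsilon v,v)}{\sqrt{1+\epsilon^2}}.$$
These two vectors are orthonormal. By Eq. (15), $N=E_1$ gives $w_K=1/r$, whereas $N=E_2$ gives vanishing $B\to K$ amplitudes. With $E=E_1\cos\gamma+E_2\sin\gamma$, set
$$N=\frac{\sqrt{w^-}+\sqrt{w^+}}{\sqrt2}\,E,\qquad U=\frac{\sqrt{w^-}-\sqrt{w^+}}{\sqrt2}\,E .$$
This reproduces the prescribed $w^\pm$. As $\gamma$ varies, $w_K=\cos^2\!\gamma\,\|N\|^2/r$ covers the whole range allowed by Eq. (18). Inverting Eq. (11) gives the six vectors, and Eq. (7) realizes them.

The result extends to integrated rates. Suppose that the new states are distinct from the SM neutrinos and have $q^2$ in a closed interval $I\subset(0,m_-^2)$. Let $r_I=\min_I r$, and let $\Delta$ denote the excess over the SM. In terms of the integrated branching ratio and polarization,
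$$\Delta\mathcal B^\pm=\tfrac12\big[\mathcal B\,(1\mp P_L^\Lambda)-\mathcal B_{\rm SM}(1\mp P^\Lambda_{L,\rm SM})\big].$$
The allowed region is exactly
$$\Delta\mathcal B^\pm\ge0,\qquad0\le2r_I\,\Delta\mathcal B_K\le\big(\sqrt{\Delta\mathcal B^+}+\sqrt{\Delta\mathcal B^-}\big)^2.\tag{19}$$

For necessity, integrate Eq. (18) for the NP part and use $\int\sqrt{w^+w^-}\le(\int w^+\int w^-)^{1/2}$. For sufficiency, place the states of Eq. (7) at the minimum of $r$. If the spectrum extends beyond $I$, the inequality still holds for the part of $\Delta\mathcal B_K$ inside $I$, because its right-hand side increases with $\Delta\mathcal B^\pm$.

### 2.6 The spin-transfer relation

Suppose first that $c_T=0$. This covers the SM, the scenarios in Eq. (9), and every other theory without tensor currents. Then $w_N=r_0\|K_0\|^2+r_V\|K_\parallel\|^2$, and Eq. (17) gives
$$\min(r_0,r_V)\,w_K\le\frac{1+3D}{4}\,w\le\max(r_0,r_V)\,w_K .\tag{20}$$
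The two limits are attained by pure spin-0 and pure spin-1 emission.

With tensor currents, define $\bar r$ by $\bar r\,w_K=r_0\|K_0\|^2+r_1\|K_\parallel\|^2$. It lies between $r_0$ and $r_1$. Equation (15) gives
$$\bar r\,w_K-w_N=2\epsilon\,{\rm Re}\langle N_\parallel,N_\perp\rangle+\epsilon^2\|N_\perp\|^2 .$$
Since $2|\langle N_\parallel,N_\perp\rangle|\le w$ and $\|N_\perp\|^2\le w$, every invisible sector obeys
$$\Big|\frac{1+3D}{4}-\bar r\,\frac{w_K}{w}\Big|\le|\epsilon|+\epsilon^2 .\tag{21}$$

Equations (20) and (21) involve no expansion of the form factors, but there are two reasons to expect them to be tight. First, the exact constraints $f_0(0)=f_+(0)$ and $f_0^K(0)=f_+^K(0)$ imply $r_0=r_V$ at $q^2=0$.

Second, in the large-recoil symmetry limit all ten baryonic form factors coincide [17], and $f_T^K=f_+^K=f_0^K/(1-q^2/m_B^2)$ [21]. Setting $m_{\Lambda_b}=m_B$ and neglecting the light masses, one finds $r_0=r_V=r_1$ and $\epsilon=0$. In that limit $(1+3D)\,w=4r\,w_K$ is an identity for every invisible sector.

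### 2.7 The chirality of the strange quark

Decompose each pair $(c_i,\tilde c_i)$ as $(c_i^L,c_i^L)+(c_i^R,-c_i^R)$. In the basis of Eq. (5), the first part couples to a left-handed $s$ quark and the second to a right-handed one. Let $w_L$ and $w_R$ be the baryonic rates produced by each part alone, and define
$$\chi=\frac{w_L-w_R}{w_L+w_R}.$$
The vector scenarios in Eq. (9) have $\chi=\pm1$. The scalar ones have $\chi=\pm(m_b^2-m_s^2)/(m_b^2+m_s^2)$.

Define a hadronic angle $\delta$ by
$$\tan\delta=\max\Big\{\Big|\frac{n_0-u_0}{n_0+u_0}\Big|,\ \big\|(\mathsf N-\mathsf U)(\mathsf N+\mathsf U)^{-1}\big\|\Big\},$$
where the matrix norm is the largest singular value. For any mixture of operators, interference included,
$$\big|\arccos P-\arccos\chi\big|\le2\delta .\tag{22}$$

To prove this, write the helicity amplitudes $H^\pm=(N\mp U)/\sqrt2$ as $H_L^\pm+H_R^\pm$. The definition of $\delta$ implies
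$$\big(\|H_L^-\|,\|H_L^+\|\big)=\sqrt{w_L}\,(\cos\delta_L,\sin\delta_L),\qquad\big(\|H_R^+\|,\|H_R^-\|\big)=\sqrt{w_R}\,(\cos\delta_R,\sin\delta_R),$$
with $0\le\delta_{L,R}\le\delta$. By the triangle inequality,
$$\sqrt{w^+}\le\sqrt{w_L}\sin\delta_L+\sqrt{w_R}\cos\delta_R,\qquad\sqrt{w^-}\ge\sqrt{w_L}\cos\delta_L-\sqrt{w_R}\sin\delta_R .$$
Put $P=\cos2\vartheta$ and $\chi=\cos2\varphi$, with $\vartheta,\varphi\in[0,\pi/2]$. If $\varphi+\delta\le\pi/2$, then
$$\begin{aligned}\sqrt w\,\sin(\vartheta-\varphi-\delta)&=\sqrt{w^+}\cos(\varphi+\delta)-\sqrt{w^-}\sin(\varphi+\delta)\\&\le\sqrt{w_L+w_R}\,\big[\sin\varphi\cos(\varphi+\delta-\delta_R)-\cos\varphi\sin(\varphi+\delta-\delta_L)\big]\le0 .\end{aligned}$$
Thus $\vartheta\le\varphi+\delta$, which is automatic if $\varphi+\delta>\pi/2$. Exchanging $L\leftrightarrow R$ and $+\leftrightarrow-$ gives $\vartheta\ge\varphi-\delta$. This proves Eq. (22).

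The constant $2\delta$ is optimal, since it is reached by the purely left-handed coupling that maximizes $\|H^+\|/\|H^-\|$. In particular, left-handed couplings give $P\ge\cos2\delta$ and right-handed couplings give $P\le-\cos2\delta$. The proof also applies to a $q^2$ bin, with the squared norms integrated and $\delta$ replaced by its maximum in the bin.

### 2.8 The correlation with $B\to K^*E_{\rm miss}$

Define
$$\tilde r_0=\frac{u_0^2}{\tilde k_0^2},\qquad G=(\mathsf N\mathsf K^{-1})^T(\mathsf N\mathsf K^{-1}),\qquad\tilde G=(\mathsf U\tilde{\mathsf K}^{-1})^T(\mathsf U\tilde{\mathsf K}^{-1}).$$
The bound $w\le a\,w_K+a_*w_{K^*}$ holds for every invisible sector if and only if
$$a\ge r_0,\qquad a_*\ge\tilde r_0,\qquad{\rm diag}(a,a_*)-G\succeq0,\qquad a_*\mathbb 1-\tilde G\succeq0,\tag{23}$$
where $\succeq0$ means positive semidefinite. The bound $w\ge a\,w_K+a_*w_{K^*}$ holds for every invisible sector if and only if all four conditions are reversed.

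To see this, write $a\,w_K+a_*w_{K^*}-w$ as a sum of four Hermitian forms, in $K_0$, $K_0^*$, $(K_\parallel,K_\perp^*)$ and $(K_L^*,K_\parallel^*)$. Their coefficients are $a-r_0$, $a_*-\tilde r_0$ and the two matrices in Eq. (23). By Eqs. (7) and (14), these four sets of amplitudes can be chosen freely and independently. The sum therefore has a fixed sign exactly when each form has that sign.

No further constraint on the three rates exists. The attainable triples $(w_K,w_{K^*},w)$ form a convex cone, because they are a linear image of the positive matrices $\rho^{(0,1)}$. The cone is closed, because bounded $w$ implies bounded $\rho^{(0,1)}$. It is therefore determined by the linear inequalities that it satisfies. Those that involve $w$ were just classified. The others follow from $w_K,w_{K^*}\ge0$, since either mesonic rate can be nonzero alone.

If only $c_V$ and $\tilde c_V$ are present, with the SM dependence on $q^2$, the three integrated rates depend on two parameters. This is the case that yields Eq. (3) [10]. An identity valid for all invisible sectors would instead require $G={\rm diag}(r_0,\tilde r_0)$ and $\tilde G=\tilde r_0\mathbb 1$.

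## 3. Numerical results and discussions

We use the masses and lifetimes listed in Ref. [8], with charged mesons and $m_{K^*}=0.892$ GeV. Table I gives the central values of the nominal lattice fit of Ref. [18] and of the $B\to K$ form factors of Ref. [19]. We neglect the small difference between the renormalization scales of the tensor form factors. Table II follows by substitution into the formulae of Sec. 2.

**Table I.** Form factors.

| $q^2$ [GeV$^2$] | 2 | 4 | 8 | 12 | 16 |
|---|---|---|---|---|---|
| $f_0$ | 0.181 | 0.211 | 0.289 | 0.408 | 0.601 |
| $f_+$ | 0.189 | 0.225 | 0.323 | 0.479 | 0.751 |
| $f_\perp$ | 0.244 | 0.288 | 0.407 | 0.598 | 0.930 |
| $h_+$ | 0.271 | 0.313 | 0.427 | 0.606 | 0.915 |
| $h_\perp$ | 0.193 | 0.226 | 0.315 | 0.457 | 0.703 |
| $g_0$ | 0.194 | 0.229 | 0.323 | 0.475 | 0.742 |
| $g_+$ | 0.136 | 0.164 | 0.240 | 0.356 | 0.545 |
| $g_\perp$ | 0.119 | 0.147 | 0.224 | 0.341 | 0.534 |
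| $\tilde h_+$ | 0.186 | 0.212 | 0.282 | 0.386 | 0.554 |
| $\tilde h_\perp$ | 0.178 | 0.205 | 0.275 | 0.380 | 0.549 |
| $f_0^K$ | 0.349 | 0.368 | 0.414 | 0.476 | 0.562 |
| $f_+^K$ | 0.372 | 0.419 | 0.546 | 0.743 | 1.079 |
| $f_T^K$ | 0.371 | 0.417 | 0.541 | 0.733 | 1.060 |

**Table II.** Hadronic coefficients of the correlations.

| $q^2$ [GeV$^2$] | 2 | 4 | 8 | 12 | 16 |
|---|---|---|---|---|---|
| $r_0$ | 0.255 | 0.296 | 0.397 | 0.529 | 0.680 |
| $r_V$ | 0.270 | 0.316 | 0.424 | 0.544 | 0.601 |
| $r_1$ | 0.261 | 0.298 | 0.382 | 0.474 | 0.517 |
| $\epsilon$ | −0.041 | −0.055 | −0.069 | −0.073 | −0.070 |
| $r$ | 0.255 | 0.296 | 0.380 | 0.472 | 0.514 |
| $\cos2\delta$ | 0.94 | 0.94 | 0.94 | 0.93 | 0.89 |

All numbers in this section are central values. We have not propagated the form-factor covariances, and the baryonic uncertainty at low $q^2$ is sizeable. For example, the higher-order fit of Ref. [18] changes $(r_0,r_V)$ at $4\ {\rm GeV}^2$ from $(0.30,0.32)$ to $(0.40,0.41)$. The normalization moves by about a third, while the near equality of the two coefficients persists.

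**Minimum baryonic signal.** For a narrow invisible state, Ref. [6] extracts from the Belle II data $m_X=2.1^{+0.2}_{-0.1}$ GeV and $\Delta\mathcal B_K=9.2^{+1.8}_{-3.4}\times10^{-6}$. At $m_X=2$ GeV, Eq. (18) gives
$$\Delta\mathcal B(\Lambda_b\to\Lambda E_{\rm miss})\ge\frac{0.59\,\Delta\mathcal B_K}{1+\sqrt{1-P_{\rm NP}^2}}\gtrsim2.7\times10^{-6},\tag{24}$$
where $P_{\rm NP}$ is the polarization of the excess. No choice of spins or cancellation among operators lowers this bound. It doubles if the excess is fully polarized. For an excess of any shape between 2 and 16 GeV$^2$, Table II indicates $r_I\simeq0.25$ in Eq. (19).

**Spin transfer.** At $q^2=4\ {\rm GeV}^2$, Eq. (20) reads
$$\frac{1+3D}{4}\,\frac{d\mathcal B(\Lambda_b\to\Lambda E_{\rm miss})}{dq^2}=(0.306\pm0.010)\,\frac{d\mathcal B(B^+\to K^+E_{\rm miss})}{dq^2}.\tag{25}$$
The quoted range is the entire model dependence for theories without tensor currents, at fixed form factors. It is about 3% or less for the tabulated points up to 12 GeV$^2$, and 6% at 16 GeV$^2$. With tensor currents, Eq. (21) still fixes $(1+3D)/4$ at $4\ {\rm GeV}^2$ to within $\pm0.06$, with $0.296\le\bar r\le0.298$. The relation can therefore test whether mesonic and baryonic excesses share an origin of the form (4), before the invisible particles are identified.

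**Chirality.** At $4\ {\rm GeV}^2$ we find $2\delta\simeq20^\circ$. Any excess coupled to a single $s$-quark chirality has $|P_{\rm NP}|\gtrsim0.94$, with the sign fixed by that chirality. Conversely, $P_{\rm NP}<-\sin2\delta\simeq-0.35$ implies $w_R>w_L$, and $P_{\rm NP}>0.35$ implies $w_L>w_R$. This extends the patterns found in Refs. [2, 8] to all invisible sectors.

**Baryon–meson bounds.** At $4\ {\rm GeV}^2$, the combined fit of Ref. [20] gives
$$(V,A_0^{K^*},A_1,A_{12},T_1,T_2,T_{23})\simeq(0.480,\,0.474,\,0.329,\,0.290,\,0.393,\,0.337,\,0.721).$$
Then $\tilde r_0=0.281$ and $(G_{11},G_{12},G_{22})=(0.297,0.009,0.407)$, and the eigenvalues of $\tilde G$ are $0.137$ and $0.417$. For these inputs no universal identity exists. One pair of bounds allowed by Eq. (23), rounded outwards, is
$$0.29\,w_K+0.13\,w_{K^*}\le w\le0.31\,w_K+0.42\,w_{K^*}.\tag{26}$$
With the SM rates of Ref. [10], Eq. (3) would give a baryonic excess of $0.45\,\Delta\mathcal B_K+0.68\,\Delta\mathcal B_{K^*}$. At central values, every narrow 2 GeV state falls below this by at least 30%. The gap is comparable to the present hadronic uncertainty, so better form factors are needed to make it a decisive test.

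**Scalar pairs versus fermion pairs.** The spin-flip fraction of the excess vanishes in the scalar-current scenarios. For the vector-current scenarios, Eqs. (9) and (11) give
$$F_\phi=\frac{\mathsf N_{21}^2+\mathsf U_{21}^2}{\Sigma},\qquad F_\psi=F_\phi\Big[1+\frac{3m_\psi^2}{q^2-m_\psi^2}\,\frac{n_0^2+u_0^2}{\Sigma}\Big]^{-1},\tag{27}$$
where $\Sigma=\mathsf N_{11}^2+\mathsf N_{21}^2+\mathsf U_{11}^2+\mathsf U_{21}^2$. Thus $0<F_\psi<F_\phi$ above threshold whenever $m_\psi\ne0$, independently of the couplings. The difference arises because a chiral current of massive fermions is not conserved. It therefore also creates spin-0 pairs, which cannot flip the baryon spin along $z$.

For the benchmark $m_\psi=0.6$ GeV of Ref. [8], the pair $(F_\phi,F_\psi)$ equals $(0.129,0.073)$, $(0.230,0.178)$ and $(0.381,0.345)$ at $q^2=2$, 4 and 8 GeV$^2$. At $4\ {\rm GeV}^2$, $F_\phi$ exceeds $F_\psi$ by 29%. By comparison, $w/w_K$ is $0.658$ against $0.645$, and $|P|$ is $0.971$ against $0.978$.

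The sign of $P$ and the value of $F$ together divide the eight scenarios into six classes. The two remaining pairs differ only in the chirality $Y$ of the invisible fermion. They have identical matrices $\rho^{(0,1)}$, so no observable in these decays can separate them.

## 4. Conclusions

For any invisible sector coupled to the $b\to s$ quark bilinears, the observable content of the decays reduces to two positive spectral matrices. From this we obtained the exact allowed region of the $B\to K$ rate, the $\Lambda_b\to\Lambda$ rate and $P_L^\Lambda$, given in Eqs. (18) and (19). A $B\to K$ excess within the baryonic phase space cannot be hidden in $\Lambda_b$ decay. At a missing mass of 2 GeV, the baryonic excess must be at least about 0.3 times the mesonic one.

The $B\to K$ rate also fixes the combination $(1+3D)\,d\mathcal B(\Lambda_b\to\Lambda E_{\rm miss})/dq^2$, up to a small and explicitly bounded model dependence. The polarization determines the $s$-quark chirality for arbitrary operator mixtures. Equation (23) gives all constraints among the three decay rates, and the spin-flip fraction resolves the degeneracy between scalar and massive fermion pairs.

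These results do not cover quark operators with additional covariant derivatives or gluon fields, or emission at exactly $q^2=0$. Attainability refers to the effective Hamiltonian, before constraints from other processes. Applying the results to data will require more precise $\Lambda_b\to\Lambda$ form factors at low $q^2$ and a study of the experimental sensitivity to $D$ and $F$.
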